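\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\ri{\mathrm i}
\def\rd{\,\mathrm d}
\def\ee{\mathbf e}
\def\nb{\mathbb N}
\def\zb{\mathbb Z}
\def\hb{\mathbb H}
\numberwithin{equation}{section}

\title[On the Borwein coefficients]{On the asymptotic formula\\
for the Borwein coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11P55; Secondary 11F03, 11F20, 11F30}
\keywords{infinite Borwein product, asymptotics, circle method,
Ford circles, maximum modulus principle.}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the asymptotic formula of Schlosser
and Zhou for the coefficients of
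$\prod_{n\ge1}[(1-q^n)/(1-q^{pn})]^\delta$, where $p$ is a prime and
$0<\delta\le 24/(p-1)$. We compare two paths of integration, one passing
above and one passing below finitely many Ford circles. Their difference is
exactly the main term. The error is therefore a single integral, and the
maximum modulus principle bounds its integrand. No Farey dissection is
needed, and the explicit error bound is smaller than the original one.
An Appendix settles the choice of branch in the main term.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Fix a prime $p$ and a real number $\delta>0$. For $|q|<1$, put
\begin{equation}\label{eq:G}
f(q)=\prod_{n\ge1}\frac1{1-q^n}\qquad\text{and}\qquad
G_p(q)=\frac{f(q^p)}{f(q)}=\prod_{\substack{n\ge1\\ p\nmid n}}(1-q^n).
\end{equation}
The function $G_p$ is known as the \emph{infinite Borwein product}.
The \emph{Borwein coefficients} are defined by
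\[
G_p(q)^\delta=\exp\big(\delta\log G_p(q)\big)
=\sum_{n\ge0}c_p^{(\delta)}(n)q^n,
\]
where $\log G_p$, and later $\log f$, is the holomorphic logarithm that
vanishes at $q=0$.

Andrews \cite{An} showed that for $\delta=1$ the signs of these coefficients
follow a pattern of period $p$. To study the signs for real $\delta$,
Schlosser and Zhou \cite{SZ} derived an analogue of the formula of Hardy,
Ramanujan \cite{HR} and Rademacher \cite{Ra} for the coefficients of $f$.
It involves the Dedekind sum and the modified Bessel function,
\[
s(h,k)=\sum_{1\le j<k}\Big(\frac jk-\frac12\Big)
\Big(\frac{jh}k-\Big\lfloor\frac{jh}k\Big\rfloor-\frac12\Big),
\qquad
I_1(z)=\sum_{r\ge0}\frac{(z/2)^{2r+1}}{r!\,(r+1)!}.
\]
Throughout, \emph{$k$ is a positive multiple of $p$ and $h$ is an integer
coprime to $k$}, also under summation signs. We write
$\ee(x)=e^{2\pi\ri x}$ and
\[
\mu=\frac{(p-1)\delta}{24},\qquad
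\varepsilon_{h,k}=e^{\pi\ri\delta(s(h,k/p)-s(h,k))},\qquad
A_k^{(\delta)}(n)=\frac1k\sum_{0\le h<k}
\varepsilon_{h,k}\,\ee\Big({-\frac{hn}k}\Big).
\]
The main term of order $N$ is
\begin{equation}\label{eq:S}
S_N(n)=2\pi\sqrt{\frac{\mu}{n-\mu}}
\sum_{\substack{1\le k\le pN\\ p\mid k}}A_k^{(\delta)}(n)\,
I_1\Big(\frac{4\pi}k\sqrt{\mu(n-\mu)}\Big).
\end{equation}
For $n=\mu$ it is read as its limit, that is, through the power series of
$I_1$. In this notation the main theorem of Schlosser and Zhou
\cite[Theorem~3]{SZ} is the following.

\begin{theorem}\label{thm:SZ}
Suppose that $0<\delta\le24/(p-1)$. Then, for all integers $n,N\ge1$,
\[
c_p^{(\delta)}(n)=S_N(n)+
e^{\frac{(24n-(p-1)\delta)\pi}{6p^2N^2}}E_{p,N}^{(\delta)}(n),
\]
with
\begin{equation}\label{eq:SZ}
\begin{split}
\big|E_{p,N}^{(\delta)}(n)\big|
&\le\frac{(p-1)e^{\frac{(p-1)\pi\delta}{12}}}{p^2}
\Big(\pi\sqrt2-2+2f(e^{-6\pi})^\delta f(e^{-2\pi})^\delta\Big)\\
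&\quad+\frac{2(p-1)e^{-\frac{\pi(p-1)\delta}{12p}}}{p^{1-\delta/2}}
f\big(e^{-2\pi/p}\big)^\delta f(e^{-2\pi})^\delta.
\end{split}
\end{equation}
\end{theorem}

\begin{remark}
In \cite{SZ} the number $\varepsilon_{h,k}$ is written
$(\omega_{h,k}^{-1}\omega_{h,k/p})^\delta$, where
$\omega_{h,k}=e^{\pi\ri s(h,k)}$. This power has to be taken as above.
With principal values the statement would be false, as we show in
Appendix~\ref{sec:app}.
\end{remark}

The proof in \cite{SZ} runs along Rademacher's path, which is built from the
points of contact of the Ford circles at neighbouring Farey fractions.
It transforms the integrand at every fraction, whether or not $p$ divides
the denominator, and splits off a leading part. Some arcs are then moved to
chords and others are completed to circles, which leaves three error terms
to be estimated separately. The recent work of Padhi \cite[Sections~4
and~10]{Pa} on real powers of $G_7$, $G_{11}$ and related products has the
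same path and the same three error terms. For integer exponents,
Wang \cite{Wa} obtained a formula of this kind from Chern's circle method
for eta-quotients \cite{Ch}. In negative weight there are short proofs by
Poincar\'e series, see \cite[Section~2]{GO} and \cite{PW}. The present
problem has weight zero, where those series no longer converge absolutely.

Our purpose is to prove Theorem~\ref{thm:SZ} with one error term, and
without Farey neighbours, deformation to chords, or a remainder in the
integrand. The argument gives a stronger statement.

\begin{theorem}\label{thm:main}
Suppose that $0<\delta\le24/(p-1)$, and put
$K=e^{2\pi\mu}f(e^{-2\pi})^\delta$. Then, for all integers $n,N\ge1$,
\begin{equation}\label{eq:main}
\big|c_p^{(\delta)}(n)-S_N(n)\big|\le
\Big(1+\frac{\pi(p-1)}{p^2}\Big)K\,e^{\frac{2\pi(n-\mu)}{p^2N^2}}.
\end{equation}
\end{theorem}

The first factor on the right bounds the length of a path, and the rest
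bounds the integrand on it. The exponent is half of the one in
Theorem~\ref{thm:SZ}.

Several ingredients come from earlier work. Ford circles entered the circle
method with Rademacher \cite{Ra}. Cutting a horizontal line by horocycles,
in place of the Farey dissection, is an idea of Lehner
\cite{Le1}, \cite[Chapter~IX]{Le2}, who treated general horocyclic groups and
obtained a bounded error in weight zero. The exact evaluation of an integral
over a complete Ford circle, our Lemma~\ref{lem:circle}, is carried out for
the full modular group by Gun and Oesterl\'e \cite[Proposition~3]{GO}.
What we add is to lead the error path underneath the circles and to bound the
whole integrand there at once by the maximum modulus principle. None of the
results just mentioned is assumed. Besides basic complex analysis we use only
Dedekind's functional equation, the standard fundamental domain of
$\mathrm{SL}_2(\zb)$, and the cosets of $\Gamma_0(p)$.

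The plan is as follows. Section~\ref{sec:proof} contains the proof of
Theorem~\ref{thm:main}. In Section~\ref{sec:SZ} we compare constants and
obtain Theorem~\ref{thm:SZ}. Appendix~\ref{sec:app}, on the branch of
$\varepsilon_{h,k}$, is not needed for either proof.

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

We first bound the generating function outside certain Ford discs, and then
integrate around these discs. Let $\hb$ be the upper half-plane. For
$\tau\in\hb$ and $q=\ee(\tau)$, Dedekind's eta function is given by
$\log\eta(\tau)=\pi\ri\tau/12-\log f(q)$. We work with
\begin{equation}\label{eq:F}
F(\tau)=e^{\delta(\log\eta(\tau)-\log\eta(p\tau))}
=\ee(-\mu\tau)\,G_p(q)^\delta
=\sum_{j\ge0}c_p^{(\delta)}(j)\,\ee\big((j-\mu)\tau\big).
\end{equation}
The hypothesis on $\delta$ says that $0<\mu\le1$, so that $m:=n-\mu\ge0$.

\subsection{The generating function outside the Ford discs}

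Let $\Gamma_0(p)$ consist of the matrices in $\mathrm{SL}_2(\zb)$ whose lower
left entry is divisible by $p$. Up to sign, such a matrix is a translation or
has the form
\begin{equation}\label{eq:gamma}
\gamma=\begin{pmatrix}h'&b\\k&-h\end{pmatrix},\qquad\text{with}\qquad
\gamma\tau=\frac{h'}k-\frac1{k(k\tau-h)},\quad
\Im(\gamma\tau)=\frac{\Im(\tau)}{|k\tau-h|^2}.
\end{equation}

\begin{proposition}\label{prop:mod}
For $\gamma$ as in \eqref{eq:gamma} we have
\[
F(\tau)=\varepsilon_{h,k}\,\ee\Big(\frac{\mu(h'-h)}k\Big)F(\gamma\tau).
\]
In particular, $|F|$ is invariant under $\Gamma_0(p)$.
\end{proposition}

\begin{proof}
Dedekind's functional equation \cite[Sections~3.4--3.6]{Ap}, valid for every
matrix in $\mathrm{SL}_2(\zb)$ with positive lower left entry, reads
\[
\log\eta(\gamma\tau)=\log\eta(\tau)
+\pi\ri\Big(\frac{h'-h}{12k}+s(h,k)\Big)
+\frac12\log\big({-\ri}(k\tau-h)\big),
\]
the last logarithm being principal. Apply it also to the point $p\tau$ and
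the matrix
$\big(\begin{smallmatrix}h'&pb\\k/p&-h\end{smallmatrix}\big)$, which sends
$p\tau$ to $p\cdot\gamma\tau$. When we subtract the two equations, the last
term cancels. Multiplying by $\delta$ and exponentiating gives the formula.
The invariance of $|F|$ under translations is clear from \eqref{eq:F}.
\end{proof}

By \eqref{eq:gamma}, the inequality $\Im(\gamma\tau)>1$ defines the
\emph{Ford disc}
\[
D_{h,k}=\big\{\tau:\ |k\tau-h|^2<\Im(\tau)\big\}.
\]
It has diameter $1/k^2$ and touches the real axis at $h/k$. Let $C_{h,k}$ be
its boundary without the point $h/k$, oriented clockwise. Distinct Ford discs
are disjoint, because a point $\tau\in D_{h,k}\cap D_{h_1,k_1}$ satisfies
\[
|hk_1-h_1k|\,\Im(\tau)=\big|\Im\big((k\tau-h)(k_1\bar\tau-h_1)\big)\big|
<\Im(\tau),
\]
which forces $h/k=h_1/k_1$. Removing all the discs $D_{h,k}$ (recall that
$p\mid k$) from the strip $0<\Im(\tau)\le1$ leaves the set
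\[
\Omega=\big\{\tau\in\hb:\ \Im(\gamma\tau)\le1
\text{ for all }\gamma\in\Gamma_0(p)\big\}.
\]
This set is closed in $\hb$ and invariant under $\Gamma_0(p)$. A compact
subset of $\hb$ meets only finitely many discs, so the boundary of $\Omega$
in $\hb$ consists of the line $\Im(\tau)=1$ and its images $C_{h,k}$.

\begin{lemma}\label{lem:max}
We have $|F(\tau)|\le K$ for all $\tau\in\Omega$.
\end{lemma}

\begin{proof}
On the line $\Im(\tau)=1$ this follows from the product \eqref{eq:G}, since
$|1-q^j|\le(1-|q|^j)^{-1}$. By invariance it holds on the whole boundary of
$\Omega$ in $\hb$. In view of the maximum modulus principle, it remains to
see that $|F|$ attains its supremum on $\Omega$.

Every point of $\hb$ is $\mathrm{SL}_2(\zb)$-equivalent to one with
$|\Re(\tau)|\le\frac12$ and $|\tau|\ge1$, and
$\Gamma_0(p)\backslash\mathrm{SL}_2(\zb)$ is represented by the identity and
the maps $\tau\mapsto-1/(\tau+j)$, $0\le j<p$; see
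\cite[Theorems~2.3 and~4.1]{Ap}. Hence we need only consider the points of
$\Omega$ of the form $\sigma$ or $-1/\sigma$, where $|\Re(\sigma)|\le p$ and
$\Im(\sigma)\ge\frac12$. In the first case $\Im(\sigma)\le1$. In the second
case $|\eta(-1/\sigma)|=|\sigma|^{1/2}|\eta(\sigma)|$ and \eqref{eq:F} give
\[
|F(-1/\sigma)|=\frac{p^{\delta/2}}{|F(\sigma/p)|}\longrightarrow0
\qquad\text{uniformly as }\Im(\sigma)\to\infty.
\]
So the supremum may be taken over a compact subset of $\Omega$, and it is
attained.
\end{proof}

\subsection{Integration above and below the Ford circles}

Each complete circle produces one summand of the main term, with no error.

\begin{lemma}\label{lem:circle}
We have
\[
\int_{C_{h,k}}F(\tau)\,\ee(-m\tau)\rd\tau
=\frac{2\pi}k\,\varepsilon_{h,k}\,\ee\Big({-\frac{hn}k}\Big)
\sqrt{\frac\mu m}\;I_1\Big(\frac{4\pi}k\sqrt{\mu m}\Big).
\]
\end{lemma}

\begin{proof}
Put $\tau=h/k+\ri/(k^2w)$. Then $\gamma\tau=h'/k+\ri w$, and $\tau$ describes
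$C_{h,k}$ as $w$ ascends the line $\Re(w)=1$. By Proposition~\ref{prop:mod}
and \eqref{eq:F}, the integral equals
\begin{equation}\label{eq:terms}
\frac{2\pi\varepsilon_{h,k}}{k^2}\sum_{j,r\ge0}c_p^{(\delta)}(j)\,
\ee\Big(\frac{h'j-hn}k\Big)\frac{(2\pi m/k^2)^r}{r!}\cdot
\frac1{2\pi\ri}\int_{1-\ri\infty}^{1+\ri\infty}
\frac{e^{2\pi(\mu-j)w}}{w^{r+2}}\rd w.
\end{equation}
Here we expanded $e^{2\pi m/(k^2w)}$ and integrated termwise. This is allowed
because both series converge absolutely and uniformly on the line, and
$w^{-2}$ is integrable on it. If $j\ge\mu$, closing the contour to the right
shows that the last factor vanishes. If $j<\mu$, closing it to the left gives
the residue $(2\pi(\mu-j))^{r+1}/(r+1)!$. As $\mu\le1$, only $j=0$
contributes, and the sum over $r$ is the stated Bessel series.
\end{proof}

Now put $M=pN$ and consider the segment from $\ri/M^2$ to $1+\ri/M^2$. The
circles $C_{h,k}$ that meet it are exactly those with $0<h<k\le M$, and they
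lie in the strip $0<\Re(\tau)<1$. Let $P^+$ be the path that follows the
segment but passes over each of these discs along its upper arc. Let $P^-$ be
the path that takes the lower arcs instead; see Figure~\ref{fig}.
(For $k=M$ the upper arc is a point and the lower arc is the whole circle.)

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\draw[gray] (-0.2,0)--(12.2,0);
\foreach \x/\r in {6/1.5,3/0.375,9/0.375,2/0.1667,10/0.1667}
  {\draw[gray,fill=gray!12] (\x,\r) circle (\r);}
\draw[blue,very thick] (0,0.3333)--(2.6273,0.3333)
  arc (186.38:353.62:0.375)--(5.0572,0.3333)
  arc (231.06:308.94:1.5)--(8.6273,0.3333)
  arc (186.38:353.62:0.375)--(12,0.3333);
\draw[blue,very thick] (2,0.1667) circle (0.1667);
\draw[blue,very thick] (10,0.1667) circle (0.1667);
\node at (6,1.5) {$D_{1,2}$};
\node[blue] at (0.7,0.7) {$P^-$};
\node[below] at (0,0) {$0$};
\node[below] at (2,0) {$\frac16$};
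\node[below] at (3,0) {$\frac14$};
\node[below] at (6,0) {$\frac12$};
\node[below] at (9,0) {$\frac34$};
\node[below] at (10,0) {$\frac56$};
\node[below] at (12,0) {$1$};
\end{tikzpicture}
\caption{The lower path for $p=2$ and $N=3$}\label{fig}
\end{figure}

Since $F(\tau)\ee(-m\tau)=G_p(q)^\delta q^{-n}$, Cauchy's theorem shows that
its integral along $P^+$ is $c_p^{(\delta)}(n)$. The difference $P^+-P^-$ is
the sum of the circles $C_{h,k}$ with $0<h<k\le M$, and by
Lemma~\ref{lem:circle} these contribute $S_N(n)$. Therefore
\begin{equation}\label{eq:id}
c_p^{(\delta)}(n)-S_N(n)=\int_{P^-}F(\tau)\,\ee(-m\tau)\rd\tau.
\end{equation}
Apart from its finitely many real points, $P^-$ lies in $\Omega$, and it
never rises above the height $1/M^2$. By Lemma~\ref{lem:max} and $m\ge0$, the
integrand has modulus at most $Ke^{2\pi m/M^2}$.

Finally we measure $P^-$. The parametrization
$\tau=h/k+k^{-2}e^{\ri\theta}\sin\theta$, $|\theta|\le\pi/2$, of the circle
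has speed $k^{-2}$ and height $k^{-2}\sin^2\theta$. So the lower arc has
length $2k^{-2}\arcsin(k/M)\le\pi/(kM)$. There are $N$ values of $k$, each
with at most $(1-1/p)k$ values of $h$. Thus the length of $P^-$ is at most
\[
1+N\Big(1-\frac1p\Big)\frac\pi M=1+\frac{\pi(p-1)}{p^2},
\]
and \eqref{eq:main} follows from \eqref{eq:id}.\qed

\begin{remark}
Schlosser and Zhou \cite[Remark~2]{SZ} point out that the method of
Rademacher and Zuckerman \cite{RZ} extends their formula to all $\delta>0$,
with a more complicated error term. In the proof above, $\mu\le1$ served only
to ensure $n\ge\mu$ and to discard the terms $j\ge1$ of \eqref{eq:terms}.
Hence \eqref{eq:main} holds, with the same right-hand side, for every
$\delta>0$ and every integer $n\ge\mu$, if $S_N(n)$ is replaced by
\[
\sum_{0\le j<\mu}c_p^{(\delta)}(j)\sqrt{\frac{\mu-j}{m}}
\sum_{0<h<k\le pN}\frac{2\pi\varepsilon_{h,k}}k\,
\ee\Big(\frac{h'j-hn}k\Big)
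I_1\Big(\frac{4\pi}k\sqrt{(\mu-j)m}\Big),
\]
where $hh'\equiv-1\pmod k$.
\end{remark}

\section{The proof of Theorem \ref{thm:SZ}}\label{sec:SZ}

The factor in front of $E_{p,N}^{(\delta)}(n)$ is
$e^{4\pi m/M^2}\ge e^{2\pi m/M^2}$, so Theorem~\ref{thm:main} gives
\[
\big|E_{p,N}^{(\delta)}(n)\big|\le\frac{\pi(p-1)}{p^2}K+K.
\]
We compare these two summands with the two summands of \eqref{eq:SZ}.

From $\log f(x)\le x/(1-x)^2$ for $0<x<1$, together with $e^{-2\pi}<1/100$
and $\delta\le24$, we get $f(e^{-2\pi})^\delta<e^{1/4}<\sqrt2$. Since
$f\ge1$ on $(0,1)$, the first summand of \eqref{eq:SZ} is at least
\[
\frac{p-1}{p^2}\,e^{2\pi\mu}\,\pi\sqrt2\ge\frac{\pi(p-1)}{p^2}K.
\]
Next, the identity $\eta(\ri/p)=\sqrt p\,\eta(\ri p)$ can be written as
\[
\sqrt p\;e^{-\frac{\pi(p-1)}{12p}}f\big(e^{-2\pi/p}\big)
=e^{\frac{\pi(p-1)}{12}}f\big(e^{-2\pi p}\big).
\]
The $\delta$-th power of the right-hand side is at least $e^{2\pi\mu}$. So
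the second summand of \eqref{eq:SZ} is at least $2(1-1/p)K\ge K$, and
Theorem~\ref{thm:SZ} is proved.\qed

\appendix
\section{The branch in the main term}\label{sec:app}

Suppose that Theorem~\ref{thm:SZ} also holds with other numbers
$\varepsilon_{h,k}^*$ of modulus one, independent of $n$, in place of
$\varepsilon_{h,k}$. Take $N=\lceil\sqrt n\,\rceil$, so that both error terms
stay bounded as $n\to\infty$. Subtracting the two formulas and writing
$x=4\pi\sqrt{\mu(n-\mu)}/p$, we find
\[
I_1(x)\sum_{0<h<p}\big(\varepsilon_{h,p}-\varepsilon^*_{h,p}\big)\,
\ee\Big({-\frac{hn}p}\Big)=O\big(\sqrt n\,I_1(x/2)\big).
\]
Since $I_1(x)\sim e^x/\sqrt{2\pi x}$, the sum tends to zero. It is periodic
in $n$, so it vanishes identically, and
$\varepsilon^*_{h,p}=\varepsilon_{h,p}$ for $0<h<p$.

For $p=17$ and $\delta=\frac12$ we have $s(1,17)=\frac{20}{17}$ and
$\varepsilon_{1,17}=e^{-10\pi\ri/17}$. The principal square root of
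$\omega_{1,17}^{-1}\omega_{1,1}=e^{14\pi\ri/17}$ is
$e^{7\pi\ri/17}=-\varepsilon_{1,17}$. The convention of principal values in
\cite[Remark~1]{SZ} therefore cannot be applied to this factor.

\end{document}
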